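# The Essential Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since the work of Devroye and Lugosi it has been known that the bandwidth of a density estimator can be chosen so that, for every density, the $L^1$ error is asymptotically at most three times that of the best bandwidth. We improve this factor and determine its optimal value for two families of estimators. We construct a multiscale confidence set of bandwidths and call its largest element the essential bandwidth. For dyadic histograms and for the Laplace kernel, in any dimension, the essential bandwidth attains the factor $(3+\sqrt5)/2\approx2.618$ almost surely. No selection rule does better, either for these histograms or for any nonnegative kernel. For the expected error, a randomized version attains the factor $2.466$. A related rule attains a factor below three for the Gaussian, Epanechnikov and other common kernels. No assumption is made on the density.

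**Keywords.** Bandwidth selection; Histogram; Kernel density estimation; Multiscale testing; Oracle inequality; Total variation.

## 1 Introduction

Histograms and kernel density estimators depend on a smoothing parameter, and a rule for choosing it is naturally compared with an oracle that knows the density. In $L^2$ nothing is lost: for bounded densities, the ratio of the error of cross-validation to that of the oracle tends to one almost surely (Stone, 1984; see also Lacour et al., 2017). The $L^1$ error is twice the largest error in the estimated probability of a set, and it is finite for every density. It is harder to handle, and rules that match the oracle rely on smoothness (Hall and Wand, 1988).

The first universal guarantee in $L^1$ is due to Devroye and Lugosi (1996, 1997). Under a regularity condition on the kernel, their data-driven kernel estimate $f_n$ satisfies
$$
\sup_f\ \limsup_{n\to\infty}\ \frac{\mathbb E\int|f_n-f|}{\inf_{h>0}\mathbb E\int|f_{n,h}-f|}\le 3, \tag{1}
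$$
where $f_{n,h}$ is the estimate with bandwidth $h$. Devroye and Lugosi (2004) apply the same method to histograms. To our knowledge, no smaller universal factor has been published for either problem. When the candidates are arbitrary densities, 3 cannot be improved (Bousquet et al., 2019), and randomization gains nothing as their number grows (Aamand et al., 2025). These results leave open the best factor for a given family of smoothers.

This paper answers that question for dyadic histograms and for the Laplace kernel. In the almost sure sense used by Stone, the best factor is
$$
\varphi^2=\frac{3+\sqrt5}{2},\qquad\text{where }\varphi=\frac{1+\sqrt5}{2}.
$$
It is also the smallest factor that any nonnegative kernel permits (Theorems 1 and 2). For the expected error in (1) our bounds do not meet: the best factor for these two families lies between $2.207$ and $2.466$. For the Gaussian, Epanechnikov and other common kernels we show that it is strictly below 3 (Theorem 3), but we do not determine it.

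The idea comes from the essential histogram of Li et al. (2020). They invert a family of local tests with a scale-dependent penalty, and report the simplest element of the resulting confidence set. We use tests on cubes of all sizes to obtain a confidence set of bandwidths, and report the largest one. Both ingredients enter the proof. The multiscale tests control the comparison with every smaller bandwidth, and the preference for simplicity controls the comparison with every larger one. The golden ratio balances the two comparisons.

Several other ideas are borrowed. Sample splitting and the statistic $Y$ below are those of Devroye and Lugosi (1997), following Yatracos (1985). Choosing the largest accepted bandwidth goes back to Lepski (1990), and Kneip (1994) exploits an ordering of smoothers in $L^2$. Our local statistics replace the likelihood ratios of Li et al. (2020) by bias-corrected counts, as in the estimation of $L^1$ functionals (Lepski et al., 1999; Jiao et al., 2018). Randomized selection between two candidates is due to Mahalanabis and Štefankovič (2008). Our lower bound hides structure below the resolution of the sample, as do Chan et al. (2014), Bousquet et al. (2019) and Aamand et al. (2025).

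## 2 A confidence set for the bandwidth

Let $X_1,\dots,X_n$ be independent with density $f$ and distribution $F$ on $\mathbb R^d$. We write $\|\cdot\|$ for the $L^1$ norm and $q(A)=\int_Aq$. Let $\mathcal P_h$ be the partition into the cubes $h(z+[0,1)^d)$, $z\in\mathbb Z^d$. We consider two types of smoother $S$.

* The *kernel smoother* is $S_h(x,y)=K_h(x-y)$ for $h>0$, where $K$ is a probability density and $K_h=h^{-d}K(\cdot/h)$.
* The *dyadic histogram* is defined for $h\in2^{\mathbb Z}$. Here $S_h(x,y)=h^{-d}$ if $x$ and $y$ lie in the same cube of $\mathcal P_h$, and $S_h(x,y)=0$ otherwise.

We also write $S_h$ for the corresponding integral operator, and put
$$
f_{n,h}=\frac1n\sum_{i=1}^nS_h(\cdot,X_i),\qquad L_n(h)=\|f_{n,h}-f\|,\qquad R_n(h)=\mathbb EL_n(h).
$$
A *selector* is a bandwidth that depends measurably on the sample, and possibly on an independent random variable.

The local tests estimate the amount by which the probability of a cube exceeds its fitted value. Their bias has to be small compared with the sampling noise. Let $\mu(\lambda)=\min(\lambda,\lambda^{1/2})$, and let $\Pi_\lambda$ be Poisson with mean $\lambda$.

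**Lemma 1.** *For each $\varepsilon\in(0,1)$ there is $B(\varepsilon)<\infty$ with the following property. For every $a\ge\varepsilon$ there is $\chi_a:\mathbb N_0\to\mathbb R$ such that $\chi_a(0)=0$, $|\chi_a(j+1)-\chi_a(j)|\le B(\varepsilon)$ for all $j$, and*
$$
|\mathbb E\chi_a(\Pi_\lambda)-(\lambda-a)_+|\le\varepsilon\mu(\lambda)\qquad\text{for all }\lambda\ge0 .
$$

For large $n$, let $M$ be the largest integer with $M\le\log n$ and $B(M^{-d-2})\le\log n$. Then $M\to\infty$. Set
$$
\varepsilon=M^{-d-2},\qquad m=\lceil n/M\rceil,\qquad k=n-m,\qquad \Delta=n^{-1/2}\log^3n .
$$
The grid $\mathcal H$ consists of the numbers in $[n^{-2},n]$ of the form $e^{j/n}$ for kernels, or $2^j$ for histograms, with $j\in\mathbb Z$.

The first $k$ observations give the candidates $q_h=f_{k,h}$. We abbreviate $\ell(h)=L_k(h)$ and $r(h)=R_k(h)$. Let $N_A$ be the number of the remaining $m$ observations that fall in $A$, and define
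$$
U_s(h)=\frac2m\sum_{I\in\mathcal P_s}\Bigl\{\chi_{mq_h(I)+\varepsilon}(N_I)-2\varepsilon N_I^{1/2}\Bigr\}.
$$
The square-root terms form the penalty at scale $s$. We combine all scales with the Yatracos statistic
$$
Y(h)=\max_{g\in\mathcal H}2\bigl\{q_h(A_{hg})-N_{A_{hg}}/m\bigr\},\qquad A_{hg}=\{q_h>q_g\},
$$
and put
$$
T(h)=\Bigl(\max\Bigl\{Y(h),\ \max_{g\in\mathcal H}U_{g/M}(h)\Bigr\}-\Delta\Bigr)_+,\qquad
\mathcal C(x)=\{h\in\mathcal H:T(h)\le x\}. \tag{2}
$$
By Lemma 3 in the appendix, with probability at least $1-n^{-2}$ we have $T(h)\le\ell(h)$ for all $h\in\mathcal H$. Thus, simultaneously for all $x$, the set $\mathcal C(x)$ contains every bandwidth in the grid whose error is at most $x$.

## 3 Choosing the essential bandwidth

Let $h_0$ minimize $T$ over $\mathcal H$, and let $T_0=T(h_0)$. This is the smallest radius for which the confidence set is nonempty. The minimum distance principle would select $h_0$. We enlarge the radius by a factor $t\ge1$ and take the smoothest estimate that is then accepted:
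$$
H(t)=\max\mathcal C(tT_0). \tag{3}
$$
The *essential bandwidth* is $H(\varphi)$. The final estimate uses all $n$ observations.

The *Laplace kernel* is the density with characteristic function $(1+|\xi|^2)^{-1}$. For $d=1$ it is $e^{-|x|}/2$. It shares two properties with nested histograms.

**Proposition 1.** *For the dyadic histogram and the Laplace kernel, and for $g\le h\le g'$:*

(a) *$S_h=\rho S_g+(1-\rho)S_gS_h$ for some $\rho\in[0,1]$;*

(b) *$\|q_h-q_{g'}\|\le\|q_g-q_{g'}\|$.*

These properties lead to the following two bounds for $H=H(t)$, up to terms of smaller order. For a competitor $g\le H$, part (a) and the multiscale tests give
$$
\ell(H)\le T(H)+\ell(g)\le(1+t)\ell(g).
$$
A competitor $g>H$ was rejected, so $\ell(g)>tT_0$, and part (b) gives
$$
\ell(H)\le T_0+2\ell(g)\le(2+1/t)\ell(g).
$$
Taking $t=1$ recovers the factor 3. The two bounds agree at $t=\varphi$, where both equal $\varphi^2\ell(g)$.

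## 4 Optimal selection for histograms and the Laplace kernel

We begin with a benchmark that applies to all selectors, even when an arbitrary vanishing remainder is allowed. All proofs are in the appendix.

**Theorem 1.** *Let $S$ be the dyadic histogram or any kernel smoother. Let $H_n$ be any selectors, and let $\delta_n\to0$. If $c<\varphi^2$, there is a density $f\le1$ such that*
$$
\mathbb P\Bigl(L_n(H_n)>c\inf_hL_n(h)+\delta_n\Bigr)>\frac13\qquad\text{for infinitely many }n .
$$
*If $c<(3+\sqrt2)/2$, there is a density $f\le1$ such that*
$$
\mathbb EL_n(H_n)>c\inf_hR_n(h)+\delta_n\qquad\text{for infinitely many }n .
$$

The essential bandwidth attains the first benchmark. For the expected error it helps to randomize the radius. Let $y\approx2.1462$ be the positive solution of $y=1+\log(1+y)$. Let $\tau$ be independent of the data, with
$$
\mathbb P(\tau\le x)=(1+1/y)(1-e^{1-x}),\qquad1\le x\le y .
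$$

**Theorem 2.** *Let $S$ be the dyadic histogram or the Laplace kernel. There are $C$, $n_0$ and $\eta_n\to0$, depending only on $d$, such that for $n\ge n_0$ and every density $f$,*
$$
\mathbb P\Bigl(L_n(H(\varphi))\le(\varphi^2+\eta_n)\min_{h\in\mathcal H}L_n(h)+C\Delta\Bigr)\ge1-n^{-2}.
$$
*Moreover,*
$$
\mathbb EL_n(H(\tau))\le(2+1/y+\eta_n)\min_{h\in\mathcal H}R_n(h)+C\Delta ,
$$
*where $2+1/y<2.466$.*

For a fixed density the grid is immaterial, and for the kernel estimator so is the remainder.

**Corollary 1.** *For each $f$ and all large $n$, the minima in Theorem 2 may be replaced by infima over all bandwidths. For the Laplace kernel and every density $f$,*
$$
\limsup_{n\to\infty}\frac{L_n(H(\varphi))}{\inf_hL_n(h)}\le\frac{3+\sqrt5}{2}\ \ \text{a.s.},\qquad
\limsup_{n\to\infty}\frac{\mathbb EL_n(H(\tau))}{\inf_hR_n(h)}<2.466 .
$$
*The same holds for the dyadic histogram whenever $\inf_hR_n(h)/\Delta\to\infty$.*

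By Theorem 1, no change of selector or of kernel can lower the almost sure constant. The results concern the limiting factor: our proof of Lemma 1 gives no explicit bound on $B(\varepsilon)$, and hence no rate for $\eta_n$.

## 5 Selection for other kernels

Call $K$ *regular* if it is a nonincreasing function of $|x|$ and $K(x)\le Ce^{-c|x|}$ for some $C,c>0$. Examples are the Gaussian kernel and the spherical Epanechnikov, biweight and uniform kernels.

Proposition 1 is not available for these kernels. However, $h_0$ can lose a factor close to 3 only if the error of the oracle is almost entirely bias. In that case a much smaller bandwidth still has little noise and loses a factor of about 2 at most. This suggests a second candidate.

Let $\widehat V(h)=k^{-1}\sum_{I\in\mathcal P_h}(N'_I)^{1/2}$, where $N'_I$ counts the first $k$ observations in $I$. Let $h_1$ be the smallest $h\in\mathcal H$ with $\widehat V(h)\le\delta T_0$. If there is none, or if it lies outside $\mathcal C(3T_0)$, put $h_1=h_0$. Select $H=h_1$ with probability $p$, and $H=h_0$ otherwise.

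**Theorem 3.** *For every regular kernel there are $\delta,p>0$ and $c_K<3$ such that*
$$
\sup_f\ \limsup_{n\to\infty}\frac{\mathbb EL_n(H)}{\inf_hR_n(h)}\le c_K .
$$

The margin $3-c_K$ depends on the kernel, and no uniformity over kernels is claimed.

## Appendix A. Proofs

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d$ and $S$. We use the inequality of McDiarmid (1989): if changing one of $j$ independent arguments changes $Z$ by at most $b/j$, then $\mathbb P(|Z-\mathbb EZ|\ge x)\le2e^{-2jx^2/b^2}$. It applies to $L_j(h)$ with $b=2$.

We call $\|S_hf-f\|$ the *bias* and $\mathbb E\|f_{n,h}-S_hf\|$ the *noise*. The risk $R_n(h)$ lies between the bias and the sum of the two. The noise is at most twice the risk.

For every $\eta>0$ there are $b\ge1$ and a smoother $S^\circ$ of the same type as $S$ such that
$$
\sup_{h,y}\|S_h(\cdot,y)-S_h^\circ(\cdot,y)\|\le\eta,\qquad S^\circ_h(x,y)\le bh^{-d}\mathbf 1\{|x-y|_\infty\le bh\}. \tag{4}
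$$
For histograms take $S^\circ=S$. For kernels, approximate $K$ by a bounded density with compact support. Consequently, for every bounded set $D$,
$$
L_n(h)\ge2\{F(D)-bh^{-d}|D|\}-\eta,\qquad L_n(h)\ge2\Bigl\{1-\sup_{|A|\le n(2bh)^d}F(A)\Bigr\}-\eta . \tag{5}
$$

If $N$ is binomial or Poisson with mean $\lambda$, then $\mathbb EN^2\le\lambda+\lambda^2$. Hölder's inequality gives $\lambda\le(\mathbb EN^{1/2})^{2/3}(\mathbb EN^2)^{1/3}$. Together with Jensen's inequality and $N^{1/2}\le N$, this yields
$$
2^{-1/2}\mu(\lambda)\le\mathbb EN^{1/2}\le\mu(\lambda). \tag{6}
$$

### A.1 The confidence set

*Proof of Lemma 1.* We take $\chi_a(j)=\sum_{i<j}\omega(i)$ with $\omega$ bounded. Since $\frac{d}{d\lambda}\mathbb E\chi_a(\Pi_\lambda)=\mathbb E\omega(\Pi_\lambda)$, the error is at most
$$
e(\lambda)=\int_0^\lambda|\mathbb E\omega(\Pi_t)-\mathbf 1\{t>a\}|\,dt .
$$
Put $\eta=\varepsilon^2/4$. Constants in this proof depend on $\varepsilon$ only.

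First let $a$ be large, and let $Z$ be standard normal. The Gaussian Fourier transform has no zeros, so by Wiener's theorem the Gaussian convolutions of continuous compactly supported functions are dense in $L^1(\mathbb R)$. Hence there is such a function $\vartheta$ for which $\Omega=\mathbf 1_{(0,\infty)}+\vartheta$ satisfies
$$
\int|\mathbb E\Omega(z+Z)-\mathbf 1\{z>0\}|\,dz\le\eta .
$$
Set $\omega(j)=\Omega((j-a)/\sqrt a)$ and substitute $t=a+z\sqrt a$ in $e(\infty)$. As $a\to\infty$, the integrand converges pointwise to the one just displayed, by the central limit theorem. For large $|z|$ and $a\ge1$ it is at most
$$
C\,\mathbb P\bigl(|\Pi_t-t|\ge|z|\sqrt a/2\bigr)\le C\frac{t+3t^2}{z^4a^2}\le \frac{C}{z^2}.
$$
Dominated convergence gives $e(\infty)\le2\eta\sqrt a$ for large $a$, which suffices when $\lambda\ge a/2$. For $t\le a/2$, Chebyshev's inequality gives $|\mathbb E\omega(\Pi_t)|\le C/a$. Thus $e(\lambda)\le C\lambda/a\le C\mu(\lambda)/\sqrt a$ for $\lambda\le a/2$. This proves the claim for all $a$ above some $a_0(\varepsilon)$.

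Now let $\varepsilon\le a\le a_0$, and round $a$ up to $a'\in\eta\mathbb Z$. Let $\theta$ equal 1 on $[0,a']$, equal 0 on $[a'+\eta,\infty)$, and be linear in between. Polynomials multiplied by $e^{-t/2}$ are dense in $C_0[0,\infty)$, so some polynomial $P$ satisfies $|e^{-t}P(t)-\theta(t)|\le\eta e^{-t/2}$. We have $e^{-t}P(t)=\mathbb E\omega_0(\Pi_t)$ for a finitely supported $\omega_0$. With $\omega=1-\omega_0$,
$$
e(\lambda)\le\eta\min(\lambda,2)+2\eta\mathbf 1\{\lambda>\varepsilon\}\le4\eta\mu(\lambda)/\varepsilon=\varepsilon\mu(\lambda).
$$
Only finitely many values of $a'$ occur, so these functions $\omega$ are uniformly bounded. ∎

*Proof of Proposition 1.* For histograms, $S_h=S_gS_h$ and $S_h-S_{g'}=S_h(S_g-S_{g'})$. For the Laplace kernel put $\rho=g^2/h^2$. Comparing Fourier transforms gives (a), and for $g<g'$ it gives
$$
S_h-S_{g'}=\frac{g'^2-h^2}{g'^2-g^2}\,\{\rho\,\mathrm{Id}+(1-\rho)S_h\}(S_g-S_{g'}).
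$$
In both cases $S_h-S_{g'}$ is an $L^1$ contraction applied to $S_g-S_{g'}$, which proves (b). ∎

Define
$$
V_j(h)=\frac1j\sum_{I\in\mathcal P_h}\mu(jF(I)).
$$
Since $\mu$ is increasing and subadditive, counting the cubes of $\mathcal P_h$ that meet a cube of $\mathcal P_g$ gives
$$
V_j(h)\le(g/h+2)^dV_j(g). \tag{7}
$$
Estimates like the following are standard (Devroye and Lugosi, 2001).

**Lemma 2.** *Let $S$ be the dyadic histogram, the Laplace kernel or a regular kernel.*

(a) $V_j(h)\le C\{R_j(h)+j^{-1/2}\}$.

(b) *For large $n$, $|R_n(h)-r(h)|\le CM^{-1/2}r(h)$.*

(c) *For the kernels, $\inf_hR_j(h)\ge c_fj^{-2/5}$ for some $c_f>0$ and all large $j$.*

*Proof.* (a) For a fixed small $s>0$, we have $S_h(x,y)\ge ch^{-d}$ whenever $x,y$ lie in the same cube $I\in\mathcal P_{sh}$. Fix $x\in I$. Put $W_i=S_h(x,X_i)$, and let $\sigma_i$ be independent random signs. Khintchine's inequality, (6) and symmetrization give
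$$
ch^{-d}\mu(jF(I))\le\mathbb E\Bigl|\sum_{i\le j}\sigma_iW_i\Bigr|\le2\,\mathbb E\Bigl|\sum_{i\le j}(W_i-\mathbb EW_i)\Bigr|+j^{1/2}\,\mathbb EW_1 .
$$
Integrate over $x$, divide by $j$, and use (7).

(b) Let $\nu_j$ be the noise at sample size $j$. The first $k$ observations contain $b=\lfloor k/m\rfloor\ge M/2$ disjoint blocks of size $m$. Symmetrization and Khintchine's inequality, applied to the centred block sums, give $k\nu_k\ge cb^{1/2}m\nu_m$. Hence
$$
\mathbb E\|f_{n,h}-q_h\|\le\frac mn(\nu_m+\nu_k)\le CM^{-1/2}r(h).
$$

(c) Choose $\xi\ne0$ with $\hat f(\xi)\ne0$. The bias is at least $|\hat f(\xi)|\,|1-\hat K(h\xi)|\ge c_f\min(1,h^2)$, which covers $h\ge j^{-1/5}$. Next choose $\beta$ with $\int\min(f,\beta)\ge1/2$. Replacing $f$ by $\min(f,\beta)$ in $V_j$ shows that $V_j(h)\ge\frac12\min\{1,(j\beta h^d)^{-1/2}\}$. With (a), this covers $h<j^{-1/5}$. ∎

**Lemma 3.** *For large $n$ and every $f$, there is an event $\mathcal E$ of probability at least $1-n^{-2}$ on which the following hold for all $g,h\in\mathcal H$. First, $|L_j(h)-R_j(h)|\le\Delta$ for $j\in\{k,n\}$. Second,*
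$$
T(h)\le\ell(h), \tag{8}
$$
$$
2\{q_h(A_{hg})-F(A_{hg})\}\le T(h)+2\Delta, \tag{9}
$$
$$
2\sum_{I\in\mathcal P_{g/M}}\bigl(F(I)-q_h(I)-\varepsilon/m\bigr)_+\le T(h)+6V_k(g)/M+2\Delta . \tag{10}
$$

*Proof.* Condition on the first $k$ observations. Let $U^*_s(h)$ be the mean of $U_s(h)$ when the size of the test sample is replaced by $\Pi_m$, with the formula unchanged. By Lemma 1 and (6),
$$
-6\varepsilon V_m(s)\le U_s^*(h)-2\sum_{I\in\mathcal P_s}\bigl(F(I)-q_h(I)-\varepsilon/m\bigr)_+\le0 .
$$
In particular, $U^*_s(h)\le\ell(h)$. Each cube of $\mathcal P_g$ consists of $M^d$ cubes of $\mathcal P_{g/M}$, and $k\le Mm$. Therefore $\varepsilon V_m(g/M)\le\varepsilon M^{d+1}V_k(g)=V_k(g)/M$.

Adding one observation changes $U_s(h)$ by at most $4m^{-1}\log n$. Hence its conditional mean differs from $U^*_s(h)$ by at most $4m^{-1/2}\log n=o(\Delta)$. By McDiarmid's inequality, each of
$$
|U_{g/M}(h)-U^*_{g/M}(h)|\le\Delta,\qquad|N_{A_{hg}}/m-F(A_{hg})|\le\Delta/2,\qquad|L_j(h)-R_j(h)|\le\Delta
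$$
fails with unconditional probability at most $2\exp(-c\log^3n)$. There are $O(n^2\log^2n)$ such conditions. Let $\mathcal E$ be their intersection. Then (8)–(10) follow from (2). ∎

The next lemma is where the multiscale tests are used.

**Lemma 4.** *Let $S$ be the dyadic histogram or the Laplace kernel. On $\mathcal E$, for all $g\le h$ in $\mathcal H$,*
$$
\ell(h)\le(1+o(1))\{T(h)+\ell(g)\}+C\Delta,
$$
*where the $o(1)$ term depends only on $n$ and $d$.*

*Proof.* Write $V=V_k(g)$. We separate the mass that is too sparse for the tests to detect. On each $I\in\mathcal P_{g/M}$ put
$$
f''=f\min\{1,\varepsilon/(mF(I))\},\qquad f'=f-f'' .
$$
Then $f'(I)=(F(I)-\varepsilon/m)_+$. Each $J\in\mathcal P_g$ has $f''(J)\le\min\{F(J),1/(Mk)\}$, and so $\|f''\|\le V$.

Proposition 1(a) gives $\ell(h)\le\max\{\ell(g),\|f-S_gq_h\|\}$. Moreover,
$$
\|f-S_gq_h\|=2\int(f-S_gq_h)_+\le2\int(f-S_gf')_++2\int\{S_g(f'-q_h)\}_+ . \tag{11}
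$$

If $y,y'$ lie in the same cube of $\mathcal P_{g/M}$, then $\|S_g(\cdot,y)-S_g(\cdot,y')\|\le C/M$. For histograms the difference is zero. The Laplace kernel is the mixture of the laws $N(0,2tI_d)$ over a standard exponential $t$, so its gradient is integrable. Move the mass of $f'-q_h$ in each such cube to a single point of the cube. By (10), the last term of (11) is then at most
$$
2\sum_{I\in\mathcal P_{g/M}}\bigl(f'(I)-q_h(I)\bigr)_++\frac CM\|f'-q_h\|\le T(h)+\frac CM\{\ell(h)+V\}+2\Delta .
$$

For the other term, mark each $X_i$, $i\le k$, independently with probability $f''(X_i)/f(X_i)$. Write $q_g=q'+q''$, where $q''$ is the contribution of the marked observations. Then $\mathbb Eq'=S_gf'$ and $(f-q')_+\le(f-q_g)_++\min(f,q'')$. Jensen's inequality gives
$$
2\int(f-S_gf')_+\le r(g)+2\,\mathbb E\int\min(f,q'').
$$
By subadditivity of $u\mapsto\min(f,u)$,
$$
\mathbb E\int\min(f,q'')\le k\int f''(y)\int\min\{f(x),S_g(x,y)/k\}\,dx\,dy .
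$$
Put $z=M^{1/(2d)}$. The region $|x-y|_\infty>zg$ contributes $o(1)\|f''\|\le o(1)V$. On the remaining region, for $y\in J\in\mathcal P_g$, the inner integral is at most $\sum_{J'}\min\{F(J'),1/k\}$. This sum runs over the at most $(2z+3)^d$ cubes of $\mathcal P_g$ within sup-distance $zg$ of $J$. Since $kf''(J)\le1/M$, that region contributes at most $(2z+3)^dV/M=o(1)V$.

Finally, on $\mathcal E$ we have $r(g)\le\ell(g)+\Delta$, and $V\le C\{\ell(g)+\Delta\}$ by Lemma 2(a). Substitute these bounds in (11), and move the term $C\ell(h)/M$ to the left. ∎

### A.2 The optimal constant

*Proof of Theorem 1.* The densities bounded by 1 form a complete metric space $\mathcal D$ under $\|\cdot\|$. For fixed $n$, each inequality in the theorem defines an open subset of $\mathcal D$. Indeed, the losses are 1-Lipschitz in $f$, and the law of the sample is continuous in total variation. By Baire's theorem it suffices to prove the following: arbitrarily close to any compactly supported $f_0\in\mathcal D$, and for arbitrarily large $n$, some $f\in\mathcal D$ satisfies the inequality.

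Fix a small $\eta>0$, an integer $J\ge1$ and $\sigma\in[1/2,3/2]$. Take $b$ from (4). The constants in $O(\eta)$ are absolute.

*Step 1: a periodic pattern.* For a periodic function $u$ of the first coordinate, let $\langle u\rangle$ be the mean of $|u|$. Let $v=a^{-1}$ on $[0,a)+\mathbb Z$, and $v=0$ elsewhere.

The function $S_h^\circ v$ has mean one and is bounded by $C(b,d)/\min(h,1)$. Its support has length at most $a+2bh$ per period. Hence, for a sufficiently large power of two $G$ that does not depend on $a$,
$$
\langle S_hv-S_{h'}v\rangle\ge2-O(\eta)\qquad\text{if }\min(h,1)\ge G\max(h',a). \tag{12}
$$
This includes $h'=0$, with $S_0v=v$.

Put $a=G^{-2J-2}$, $h_*=Ga$, and $g_j=G^{2j}h_*$ for $1\le j\le J$. Let $u_j$ be a periodic dyadic step function with $\langle u_j-S_{g_j}v\rangle\le\eta$. Put $u_0=v$, and choose a dyadic $g_0\le1$ with $\langle S_{g_0}v-v\rangle\le\eta$. Define
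$$
\Lambda_j(h)=\langle S_hv-u_j\rangle+\langle u_j-v\rangle+\sigma\mathbf 1\{j=0\text{ or }h\le h_*\}.
$$
These functions are bounded by 6. Up to $O(\eta)$, we have $\Lambda_0(g_0)=\sigma$, and $\Lambda_j(g_j)=2$ for $j\ge1$. To the same accuracy, (12) gives the following lower bounds.

| | $\Lambda_0(h)$ | $\Lambda_j(h)$, $1\le j\le J$ |
|---|---|---|
| $h\le h_*$ | $\sigma$ | $4+\sigma$ |
| $h>h_*$ | $2+\sigma$ | $4$, except for at most one $j$, where it is $2$ |

*Step 2: the densities.* Let $N\ge1/\eta$ be a power of two, and put $\beta=\max_j(\|u_j\|_\infty+N\|v-u_j\|_\infty)$. Choose $w>0$ so that $w(\beta+2)$ is as small as desired.

Shrink the pattern and the bandwidths $h_*,g_0,\dots,g_J$ by a common power of two, so that $\|S_{g_j}f_0-f_0\|\le\eta w$ for all $j$. The table is unchanged.

Let $Q$ and $Q'$ be large dyadic cubes, far from each other and from the support of $f_0$. Divide them into tiny dyadic cubes, and divide each tiny cube into $N$ equal slabs. Let $\zeta$ equal $N$ on one slab of each tiny cube and $0$ on the others. For $0\le j\le J$, set
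$$
f_{j,\zeta}=\alpha f_0+\frac w{|Q|}\{\beta+u_j+(v-u_j)\zeta\}\mathbf 1_Q+\frac{w\sigma}{2|Q'|}\,\zeta_j\mathbf 1_{Q'},
$$
where $\zeta_0=\zeta$, $\zeta_j=1$ for $j\ge1$, and $\alpha=1-w(\beta+1+\sigma/2)$. These are densities in $\mathcal D$ within distance $2w(\beta+2)$ of $f_0$. Choose $n$ so that
$$
\kappa:=\frac{nw\sigma}{2|Q'|}\in[\kappa_0,2\kappa_0],\qquad\kappa_0=\eta(2bh_*)^{-d}.
$$
The order of the choices matters. We first take $Q$ large, then $Q'$ and hence $n$ large, and finally the tiny cubes small.

Replacing $\zeta$ by 1 gives a density $\bar f$ that does not depend on $j$. Suppose the slabs are chosen independently and uniformly. The averaged density of the sample then equals $\prod_i\bar f(x_i)$ whenever no two points share a tiny cube. Hence, for each $j$, the mixture law tends in total variation to the law under $\bar f$ as the tiny cubes shrink.

*Step 3: the risks.* By (5) there are $c_0>0$ and $h_{\max}\ge1$, depending only on $f_0$ and $S$, such that $L_n(h)\ge1/2\ge6w$ outside $\mathcal I=[c_0n^{-1/d},h_{\max}]$. We claim that under every $f_{j,\zeta}$,
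$$
R_n(h)\ge w\{\Lambda_j(h)-O(\eta)\}\ \text{ for }h\in\mathcal I,\qquad R_n(g_j)\le w\{\Lambda_j(g_j)+O(\eta)\}. \tag{13}
$$

Split the density and the estimate into three components, according to the region in which an observation falls. By (4), and because the regions are far apart, $R_n(h)$ is within $\eta w$ of the sum of the three component risks for $h\le h_{\max}$. If a component has mass $w'$ and the $bh$-neighbourhood of its support has volume $D$, the Cauchy–Schwarz inequality bounds its noise by
$$
2\eta w'+\{bw'D/(nh^d)\}^{1/2}. \tag{14}
$$
The accuracy in (4) is arbitrary. Thus the noise of the first two components at $g_j$ tends to zero as $n\to\infty$, uniformly in $\zeta$. In particular, the first component has risk $O(\eta w)$ at $g_j$.

Consider the component on $Q$. It has the same mass as $\bar f$ on each tiny cube. Uniformly in $h\in\mathcal I$ and $\zeta$, its image under $S_h$ is therefore within $\eta w$ of $S_h(\bar f\mathbf 1_Q)$. As $Q$ is large, the latter is within $\eta w$ of $w|Q|^{-1}(\beta+S_hv)\mathbf 1_Q$. So the bias is
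$$
\frac w{|Q|}\int_Q|S_hv-u_j-(v-u_j)\zeta|+O(\eta w).
$$
On a tiny cube, $z=S_hv-u_j$ is constant up to an error that tends to zero uniformly in $h\in\mathcal I$. Up to that error, the integrand has average $(1-1/N)|z|+|z/N-(v-u_j)|$ there. The bias is thus
$$
w\{\langle S_hv-u_j\rangle+\langle u_j-v\rangle+O(\eta)\}.
$$

Now consider the component on $Q'$. Its risk is at most $w\sigma$, which is twice its mass. If $j=0$, the same computation shows that its bias is $w\{\sigma-O(\eta)\}$ for all $h\in\mathcal I$.

If $j\ge1$ and $h\le h_*$, the estimate of this component based on $S^\circ$ vanishes at any given point with probability at least $1-\kappa(2bh)^d\ge1-2\eta$. Its risk is twice the expected integral of the negative part of its error. By (4), the risk under $S$ is again $w\{\sigma-O(\eta)\}$.

If $j\ge1$ and $h=g_j$, the bias is a boundary effect, which is at most $\eta w$ for large $Q'$. By (14) with $D\le2|Q'|$, the noise is at most
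$$
O(\eta w)+\frac{w\sigma}2\Bigl(\frac{2b}{\kappa g_j^d}\Bigr)^{1/2}.
$$
Since $\kappa g_j^d\ge\eta(G/2b)^d$, this is $O(\eta w)$ if $G$ was chosen large enough. This proves (13).

Given any accuracy, $O(\log n)$ bandwidths suffice to approximate all $S_h(\cdot,y)$, $h\in\mathcal I$, in $L^1$, uniformly in $y$. For kernels this follows from the continuity of dilation. McDiarmid's inequality therefore gives
$$
\mathbb E\sup_{h\in\mathcal I}|L_n(h)-R_n(h)|\to0\qquad\text{uniformly in }f. \tag{15}
$$
We may also assume that $\delta_n\le\eta w$.

*Step 4: conclusion.* For the first assertion take $J=1$ and $\sigma=2/\varphi$, so that
$$
\frac{4+\sigma}2=\frac{2+\sigma}\sigma=\varphi^2 .
$$
Under $\bar f$, one of the events $\{H_n\le h_*\}$ and $\{H_n>h_*\}$ has probability at least $1/2$. Take $j=1$ in the first case and $j=0$ in the second. By Step 2, that event has probability at least $0.49$ under some $f_{j,\zeta}$. For small $\eta$, the assertion follows from the table, (13) and (15).

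For the second assertion take $\sigma=2(\sqrt2-1)$, $\pi_0=(2-\sqrt2)/4$, and $\pi_j=(1-\pi_0)/J$ for $j\ge1$. The two rows of the table give, for every $h$,
$$
\sum_{j=0}^J\pi_j\frac{\Lambda_j(h)}{\Lambda_j(g_j)}\ge\min\bigl\{1+\sqrt2(1-\pi_0),\ 2+\sqrt2\,\pi_0\bigr\}-\frac1J-O(\eta)=\frac{3+\sqrt2}2-\frac1J-O(\eta).
$$
Put $h=H_n$ and take expectations under $\bar f$. For some $j$, the ratio $\mathbb E\Lambda_j(H_n)/\Lambda_j(g_j)$ satisfies the same bound. By Step 2 it also does so under some $f_{j,\zeta}$. Now apply (13) and (15), with $J$ large and $\eta$ small. ∎

*Proof of Theorem 2.* Work on $\mathcal E$. Fix $g\in\mathcal H$ and $t\in[1,y]$, and write $H=H(t)$. If $g\le H$, Lemma 4 gives
$$
\ell(H)\le(1+o(1))\{\ell(g)+tT_0\}+C\Delta . \tag{16}
$$
If $g>H$, then $h_0\le H<g$, and $\ell(g)\ge T(g)>tT_0$ by (3) and (8). With $A=A_{h_0g}$, inequality (9) gives
$$
\|q_{h_0}-q_g\|=2\{q_{h_0}(A)-F(A)\}+2\{F(A)-q_g(A)\}\le T_0+\ell(g)+2\Delta .
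$$
By Proposition 1(b), it follows that
$$
\ell(H)\le\ell(g)+\|q_H-q_g\|\le2\ell(g)+T_0+2\Delta . \tag{17}
$$
Since $T_0\le\ell(g)$, the leading factors in (16) and (17) are at most $1+t$ and $2+1/t$. Both equal $\varphi^2$ when $t=\varphi$. Lemmas 2(b) and 3 allow us to replace $\ell$ by $L_n$, at the cost of a factor $1+o(1)$ and a term $C\Delta$. This proves the first assertion.

For the second, let $g$ minimize $R_n$ over $\mathcal H$. If $T_0=0$, then (16) and (17) give the factor 2. Otherwise put $x=\ell(g)/T_0\ge1$. The case $g>H$ can occur only if $t<x$. Up to the same remainder terms, we therefore have
$$
\ell(H(t))\le\ell(g)+T_0\bigl[t\,\mathbf 1\{t\ge x\}+(1+x)\mathbf 1\{t<x\}\bigr].
$$
Let $\psi(x)$ be the mean of the bracket at $t=\tau$, and let $P$ be the distribution function of $\tau$. On $[1,y]$ we have $\psi'=P+P'=1+1/y$ and $\psi(y)=1+y$. Hence $\psi(x)=(1+1/y)x$ on this interval. For $x>y$ we have $\psi(x)=1+x\le(1+1/y)x$.

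Averaging over $\tau$ thus gives the leading term $(2+1/y)\ell(g)$. Pass from $\ell$ to $L_n$ as before and take expectations. The complement of $\mathcal E$ contributes at most $2n^{-2}$. ∎

*Proof of Corollary 1.* Fix $f$. By (5) and the absolute continuity of $F$, for large $n$ and every sample,
$$
L_j(h)\ge1\qquad\text{if }j\le n\text{ and }h\notin[n^{-3/2},n]. \tag{18}
$$
Every selector has error at most 2, so it is within a factor 2 of these bandwidths. If $K$ is radial and nonincreasing, then $K_h\ge(g/h)^dK_g$ for $g\le h$, and hence $\|K_h-K_g\|\le2d\log(h/g)$. Rounding any other bandwidth to $\mathcal H$ thus changes its error by at most $2d/n$. This proves the first statement. The others follow from Lemma 2(c), Lemma 3 and the Borel–Cantelli lemma. ∎

### A.3 Regular kernels

Throughout this section $K$ is regular, and $V=V_k$.

**Lemma 5.**

(a) *The noise of $q_h$ is at most $CV(h)$.*

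(b) *There is $\Gamma>1$ such that the bias at $h$ is at most $2.1\,r(g)$ whenever $h\le g/\Gamma$.*

(c) *There is $\theta>0$ such that $r(h)\le2r(g)+k^{-1/2}$ whenever $|\log(h/g)|\le\theta$.*

*Proof.* For a possibly signed kernel $\Phi$, put $\|\Phi\|_*^2=\int\Phi(x)^2(1+|x|)^{d+1}dx$. Consider the centred contribution of the observations in $J\in\mathcal P_g$ to $k^{-1}\sum_i\Phi_g(\cdot-X_i)$. Its expected $L^1$ norm is at most $2\|\Phi\|F(J)$. By the variance bound and the weighted Cauchy–Schwarz inequality, it is also at most $C\|\Phi\|_*\{F(J)/k\}^{1/2}$. Since $\|\Phi\|\le C\|\Phi\|_*$, summing over $J$ bounds the noise by $C\|\Phi\|_*V(g)$. This proves (a).

Next, $1-\hat K(\xi)=|\xi|^2\hat W(\xi)$ for a nonnegative $W\in L^1$. For the uniform law on the sphere of radius $s$, this holds with the Green function of the ball with pole at the centre, whose integral is $s^2/(2d)$. The general case follows by mixing over $s$.

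The function $1-\hat K+\hat W=(1+|\xi|^2)\hat W$ has no zeros and tends to 1 at infinity. By Wiener's lemma its reciprocal is $1+\hat G$ for some $G\in L^1$. With $\rho=h/g$,
$$
\frac{1-\hat K(\rho\xi)}{1-\hat K(\xi)}=\bigl\{1-\hat K(\rho\xi)+\rho^2\hat W(\rho\xi)\bigr\}\{1+\hat G(\xi)\}.
$$
This is the Fourier transform of a signed measure. After dilation by $g$, convolution with that measure maps $f-S_gf$ to $f-S_hf$. Its norm is at most $2+\|G-K_\rho*G\|+C\rho^2$, which tends to 2 as $\rho\to0$. This proves (b).

As $\rho\to1$, the measure tends in norm to the unit mass at zero, and $\|K_\rho-K\|_*\to0$ by dominated convergence. Hence $\mathbb E\|q_h-q_g\|\le o(1)\{r(g)+V(g)\}$ as $\rho\to1$. Now (c) follows from Lemma 2(a). ∎

Define the overlap $D(g,h)=\int\min(|q_g-f|,|q_g-q_h|)$.

**Lemma 6.** *For all $\theta,\Gamma'>0$ there is $c_1>0$ such that*
$$
\mathbb ED(g,h)\ge c_1V(g)-Ck^{-1/2}
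$$
*whenever $|\log(h/g)|\ge\theta$ and $r(g)+r(h)\le\Gamma'V(g)$.*

*Proof.* Constants may depend on $\theta$. By scaling, take $g=1$. Replace the sample size by $\Pi_k$, keeping the divisor $k$. This changes each estimate by at most $k^{-1/2}$ in expected $L^1$ norm.

Put $\Phi=K-K_h$. Then $\Phi_+\le K$, and $\int\Phi_+$ is bounded below in terms of $\theta$. So there is $a>0$, independent of $h$, such that $E=\{\Phi\ge a\}$ has volume at least $a$. This set lies in the bounded set $\{K\ge a\}$, and on it both $K$ and $\Phi$ take values in $[a,\|K\|_\infty]$.

Let $\lambda(x)=kF(x-E)$. For $J\in\mathcal P_1$, let $\lambda_J(x)=kF(J\cap(x-E))$. Since $\mu(u)/u$ is nonincreasing, $\int\mu(\lambda_J)\ge|E|\,\mu(kF(J))$. Each set $x-E$ meets a bounded number of cubes, so
$$
\int\mu(\lambda(x))\,dx\ge ckV(1). \tag{19}
$$

Fix $x$, write $\lambda=\lambda(x)$, and put
$$
Z=\sum_iK(x-X_i)-kf(x),\qquad Z'=\sum_i\Phi(x-X_i),\qquad\omega(x)=\mathbb E\min(|Z|,|Z'|).
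$$
The pair $(Z,Z')$ is the sum of a pair $(Z_0,Z_0')$ and, independently, $\Pi_\lambda$ independent jumps with both coordinates in $[a,\|K\|_\infty]$. We distinguish three ranges of $\lambda$.

*Large $\lambda$.* The characteristic functions of $Z$ and $Z'$ are bounded in modulus by $e^{-\lambda a^2t^2/4}$ for $|t|\le1/\|K\|_\infty$. The inequality of Esseen (1966) states that
$$
\mathbb P(|Z|\le z)\le Cz\int_{|t|\le1/z}|\mathbb Ee^{itZ}|\,dt .
$$
For $z\ge\|K\|_\infty$ the right side is at most $Cz\lambda^{-1/2}$, and the same holds for $Z'$. Taking $z$ to be a small multiple of $\lambda^{1/2}$ gives $\omega(x)\ge c\mu(\lambda)$ for $\lambda$ above some $\lambda_0\ge1$.

*Intermediate $\lambda$.* Let $0<\lambda_1\le1$ and $\lambda_1\le\lambda\le\lambda_0$. Consider the positions after zero, one and two jumps. Each coordinate lies in $(-a/2,a/2)$ at no more than one of them, so at some position neither does. Hence
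$$
\omega(x)\ge\frac a2\min_{j\le2}\mathbb P(\Pi_\lambda=j)\ge c(\lambda_1)\mu(\lambda).
$$

*Small $\lambda$.* Let $\lambda<\lambda_1$. If $|Z_0|,|Z'_0|\le a/2$ and there is exactly one jump, then both coordinates are at least $a/2$. Also $\mathbb E|Z_0|\le e^\lambda\mathbb E|Z|$, and likewise for $Z_0'$. Markov's inequality gives
$$
\omega(x)\ge\frac{a}{2e}\mu(\lambda)-\lambda_1(\mathbb E|Z|+\mathbb E|Z'|).
$$
The subtracted term integrates to at most $\lambda_1k\{2\Gamma'V(1)+Ck^{-1/2}\}$.

If the small range carries half of the integral in (19), the claim follows once $\lambda_1$ is small enough in terms of $\theta$ and $\Gamma'$. Otherwise it follows from the other two ranges. ∎

*Proof of Theorem 3.* Fix $f$. Let $g$ minimize $r(\cdot)$ over $\mathcal H$, and put $r=r(g)$. By Lemma 2(c), $\Delta=o(r)$. Kernel estimates are consistent for every density (Devroye, 1983), so $r\to0$. By (18), $g\ge n^{-3/2}$ for large $n$. Lemma 2(b) and the proof of Corollary 1 show that $r=(1+o(1))\inf_hR_n(h)$.

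We add to $\mathcal E$ the conditions that $\widehat V(h)$ and $D(g,h)$ lie within $\Delta$ of their means for all $h\in\mathcal H$. By McDiarmid's inequality, the resulting event has probability $1-O(n^{-2})$. We work on this event. By (6), $\mathbb E\widehat V(h)$ lies between $2^{-1/2}V(h)$ and $V(h)$.

Let $s=1$ on $A_{hg}$ and $s=-1$ elsewhere. Pointwise,
$$
|q_h-f|-s(q_h-f)\le2\bigl(|q_g-f|-|q_h-q_g|\bigr)_+ .
$$
Integrating and using (9), we obtain
$$
\ell(h)\le T(h)+2r-2D(g,h)+o(r). \tag{20}
$$
Since $T_0\le r+o(r)$, we always have $\ell(h_0)\le3r+o(r)$ and $\ell(h_1)\le5r+o(r)$.

By Lemma 5(a), we can choose $\delta$ so small that $\widehat V(h)\le\delta T_0$ forces the noise at $h$ to be at most $0.4r+o(r)$. Put $\gamma=\frac12\delta(2\Gamma+2)^{-d}$. There are three cases.

*Case 1: $T_0\le0.9r$.* Then (20) gives $\ell(h_0)\le2.9r+o(r)$.

*Case 2: $V(g)>\gamma r$.* If $|\log(h_0/g)|\le\theta$, Lemma 5(c) gives $\ell(h_0)\le2r+o(r)$. Otherwise Lemma 6 applies with $\Gamma'=5/\gamma$, because $r+r(h_0)\le5r$. Then (20) gives $\ell(h_0)\le(3-2c_1\gamma)r+o(r)$.

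*Case 3: $T_0>0.9r$ and $V(g)\le\gamma r$.* Take a grid point $h\in[g/(2\Gamma),g/\Gamma]$. By (7), $\widehat V(h)\le\delta r/2+\Delta\le\delta T_0$. So the smallest bandwidth $h'$ with $\widehat V(h')\le\delta T_0$ exists and is at most $g/\Gamma$. Lemma 5(b) and the choice of $\delta$ give
$$
T(h')\le\ell(h')\le2.5r+o(r)<3T_0 .
$$
Hence $h_1=h'$, and $\ell(h_1)\le2.5r+o(r)$.

Put $c_2=\min(0.1,2c_1\gamma)$ and $p=c_2/10$. In the first two cases, the average of $\ell(H)/r$ over the randomization is at most $(1-p)(3-c_2)+5p+o(1)$. In the third it is at most $3(1-p)+2.5p+o(1)$. Both are at most $3-p/2+o(1)$. Pass from $\ell$ to $L_n$ by Lemmas 2(b) and 3, and take expectations. This proves the theorem with $c_K=3-p/2$. ∎

## References

Aamand, A., Aliakbarpour, M., Chen, J. Y., and Silwal, S. (2025). How fast can you find a good hypothesis? arXiv:2509.03734.

Bousquet, O., Kane, D., and Moran, S. (2019). The optimal approximation factor in density estimation. *Conference on Learning Theory*. Corrected version: arXiv:1902.05876.

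Chan, S.-O., Diakonikolas, I., Servedio, R. A., and Sun, X. (2014). Near-optimal density estimation in near-linear time using variable-width histograms. *Advances in Neural Information Processing Systems*, 27.

Devroye, L. (1983). The equivalence of weak, strong and complete convergence in $L_1$ for kernel density estimates. *Ann. Statist.*, 11:896–904.

Devroye, L. and Lugosi, G. (1996). A universally acceptable smoothing factor for kernel density estimates. *Ann. Statist.*, 24:2499–2512.

Devroye, L. and Lugosi, G. (1997). Nonasymptotic universal smoothing factors, kernel complexity and Yatracos classes. *Ann. Statist.*, 25:2626–2637.

Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer, New York.

Devroye, L. and Lugosi, G. (2004). Bin width selection in multivariate histograms by the combinatorial method. *Test*, 13:129–145.

Esseen, C. G. (1966). On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrsch. Verw. Gebiete*, 5:210–216.

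Hall, P. and Wand, M. P. (1988). Minimizing $L_1$ distance in nonparametric density estimation. *J. Multivariate Anal.*, 26:59–88.

Jiao, J., Han, Y., and Weissman, T. (2018). Minimax estimation of the $L_1$ distance. *IEEE Trans. Inform. Theory*, 64:6672–6706.

Kneip, A. (1994). Ordered linear smoothers. *Ann. Statist.*, 22:835–866.

Lacour, C., Massart, P., and Rivoirard, V. (2017). Estimator selection: a new method with applications to kernel density estimation. *Sankhya A*, 79:298–335.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.*, 35:454–466.

Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields*, 113:221–253.

Li, H., Munk, A., Sieling, H., and Walther, G. (2020). The essential histogram. *Biometrika*, 107:347–364. arXiv:1612.07216.

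Mahalanabis, S. and Štefankovič, D. (2008). Density estimation in linear time. *Conference on Learning Theory*.

McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics*, pages 148–188. Cambridge University Press.

Stone, C. J. (1984). An asymptotically optimal window selection rule for kernel density estimates. *Ann. Statist.*, 12:1285–1297.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.*, 13:768–774.
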